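\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{\sc theorem}[section]
\newtheorem{lemma}[thm]{\sc lemma}
\newtheorem{prop}[thm]{\sc proposition}
\newenvironment{pf}{{\bf Proof.}}{\hfill$\Box$\\[1mm]}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Aad}{\mathcal{A}^{\mathrm{ad}}}
\newcommand{\dA}{\mathsf{d}\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\tr}{\triangleright}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}

\title{Twisted cyclic homology of quantised semisimple groups}
\author{Claude}
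\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the twisted periodic cyclic homology of $\C_q[G]$ for every connected complex semisimple group $G$, every $q$ that is not a root of unity, and every twist coming from the two-sided torus action. For simply connected $G$ we also find all such twists that admit a cyclic cocycle of degree $\dim G$ with nontrivial Hochschild class. The modular automorphism is one of them. This extends theorems of Hadfield and Kr\"ahmer on $SL(2)$ to arbitrary rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex semisimple group of rank $r\ge1$ and dimension $d=2N+r$, with maximal torus $T$ and Weyl group $W$. Let $\A=\C_q[G]$ be its quantised coordinate ring, where $q\in\C^\times$ is not a root of unity. For $s,t\in T$, the map $g\mapsto sgt^{-1}$ deforms to an automorphism $\sigma=\sigma_{s,t}$ of $\A$. This paper is about the twisted cyclic homology $HC^\sigma_\bullet(\A)$ of Kustermans, Murphy and Tuset \cite{kmt} and its periodic version $HP^\sigma_\bullet(\A)$. They are related to Hochschild homology by Connes' spectral sequence
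\begin{equation}\label{css}
E^1_{p,p+n}=H_n(\A,{}_\sigma\A)\Rightarrow HC^\sigma_{2p+n}(\A).
\end{equation}

For $G=SL(2)$, Hadfield and Kr\"ahmer computed (\ref{css}) on explicit cycles \cite{hk1,hk2}. They also found a twisted cyclic $3$-cocycle that pairs nontrivially with the fundamental Hochschild class. Less is known in higher rank. Feng and Tsygan \cite{ft} treated the untwisted theory for formal deformations. The fundamental Hochschild class was obtained in \cite{hk3} for $SL(n)$, and by Brown and Zhang \cite{bz} for a large class of Hopf algebras. Kaygun and S\"utl\"u \cite{ks} computed the Hochschild homology of quantum $SL(n)$ with certain one-dimensional coefficients, and Matassa \cite{ma} constructed twisted $2$-cycles on quantum flag manifolds. We know of no computation of $HP^\sigma_\bullet(\A)$ for general $G$, and of no proof that the fundamental class survives in cyclic homology.

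Our first result is that the periodic theory is that of the classical fixed point set $G^\sigma:=\{g\in G: sg=gt\}$.

\begin{thm}\label{main1}
For every connected semisimple $G$ and every $\sigma=\sigma_{s,t}$,
$$
HP^\sigma_\even(\A)\simeq H^\even(G^\sigma,\C),\qquad
HP^\sigma_\odd(\A)\simeq H^\odd(G^\sigma,\C).
$$
If $G$ is simply connected, both spaces have dimension $2^{r-1}$ when $s\in Wt$ and vanish otherwise, and $HC^\sigma_n(\A)\simeq HP^\sigma_n(\A)$ for $n\ge d$.
\end{thm}

From now on $G$ is simply connected, except in Section~\ref{isogeny}. The position of the periodic classes in (\ref{css}) does depend on $q$. Let $h_n:=\dim E^\infty_{p,p+n}$ for large $p$, and $h_\sigma(x):=\sum_nh_nx^n$. With $\NN=\{1,2,\ldots\}$ and $q_\alpha=q^{(\alpha,\alpha)/2}$, let
$$
k(s):=\#\{\text{positive roots }\alpha\,:\,\alpha(s)\in q_\alpha^{-2\NN}\}\in\{0,\ldots,N\}.
$$

\begin{thm}\label{main2}
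Let $s\in Wt$ and $k:=\min\{k(s),k(t^{-1})\}$. Then $h_\sigma$ has degree at most $2k+r$. If one of $k(s),k(t^{-1})$ equals $0$ or $N$, then
$$
h_\sigma(x)=x^{2k}(1+x)^r.
$$
\end{thm}

For $SL(2)$ we have $N=1$, so the last hypothesis always holds. The automorphism $a\mapsto q^{-m}a$, $b\mapsto b$ of \cite[Theorem~1.1]{hk2} is $\sigma_{s,s^{-1}}$ with $\alpha(s)=q^{-m}$. We recover the degrees found there: $2$ and $3$ if $m$ is positive and even, and $0$ and $1$ otherwise.

Call a twisted cyclic $d$-cocycle a \emph{volume cocycle} if its Hochschild class is nontrivial. Let $w_0\in W$ be the longest element. Let $\nu$ be the modular automorphism, normalised as in \cite{hk2}; it is $\sigma_{s,t}$ with $s^{-1}=t=K_{2\rho}$. The fundamental class $\dA\in H_d(\A,{}_\nu\A)$ is defined in Section~\ref{fund}.

\begin{thm}\label{main3}
A $\sigma_{s,t}$-twisted volume cocycle exists if and only if $t=w_0s$ and $\alpha(s)\in q_\alpha^{-2\NN}$ for every simple root $\alpha$. Its Hochschild class is then unique up to a scalar. In particular, there is a $\nu$-twisted cyclic $d$-cocycle $\xi$ with $\xi(\dA)=1$.
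\end{thm}

The proofs do not compute the first page of (\ref{css}). We write the twisted complex as a Hopf-cyclic complex with coefficients in a principal series module of the quantum double of $\A$. Only the spherical principal series contributes to $HP^\sigma_\bullet(\A)$. The main observation is that the cone of a rank one intertwining operator between spherical principal series consists of nonspherical ones. So the operator is invertible in periodic homology, and it moves classes by at most two degrees. This lets us replace $s$ by a Weyl conjugate for which the coefficient module has a Koszul resolution over the character ring $\R\simeq\C[T]^W$. The outcome is
\begin{equation}\label{hodgkin}
HP^\sigma_\bullet(\A)\simeq\Tor^\R_\bullet(\C_t,\C_s)
\end{equation}
as $\mathbb Z/2$-graded spaces, which has the shape of Hodgkin's K\"unneth formula in equivariant K-theory \cite{hod}.

Most of the representation theory in Section~\ref{ps} is known in some form, and we give the sources there. We prove what we need because the literature often takes $q$ transcendental or real.

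As in \cite{hk2}, roots of unity are excluded. We do not determine $h_\sigma$ outside the cases of Theorem~\ref{main2}, nor $HC^\sigma_n(\A)$ for $n<d$. Unlike \cite{hk2}, we give no closed formula for $\xi$.

\section{Hochschild homology}
\subsection{Background}
We fix conventions and recall how Hopf-cyclic homology describes the twisted complex. General references are \cite{jantzen,joseph,loday}.

\subsubsection{The quantised coordinate ring}
Let $P\supset Q$ be the weight and root lattices and $P_+$ the set of dominant weights. For $1\le i\le r$ let $\alpha_i,\omega_i,w_i$ be the simple roots, fundamental weights and simple reflections. Put $\rho=\sum\omega_i$, and let $\le$ be the dominance order. Let $U=U^-U^0U^+$ be the quantised enveloping algebra in the conventions of \cite{jantzen}, so that
$$
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,
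$$
and $K_iE_iK_i^{-1}=q_i^2E_i$, where $q_i=q_{\alpha_i}$. For $\beta\in Q$ we view $K_\beta$ as the element of $T$ with $\mu(K_\beta)=q^{(\mu,\beta)}$ for all $\mu\in P$. The map $\beta\mapsto K_\beta$ is injective because $q$ is not a root of unity.

The Hopf algebra $\A\subset U^*$ is spanned by the matrix coefficients of the simple modules $V_\lambda$, $\lambda\in P_+$. Right $\A$-comodules are the same as direct sums of such modules. Elements of $\A$ can be evaluated on the algebra $\hat U\subset\A^*$ generated by $U$ and $T$. Each $t\in T$ is a character of $\A$, and $\C_t$ denotes the corresponding left or right module. We put
$$
\sigma_{s,t}(f)(u):=f(sut^{-1}),
$$
and say that $f$ has weight $(\mu,\mu')$ if $\sigma_{s,t}(f)=\mu(s)\mu'(t)^{-1}f$ for all $s,t$. We call $\mu$ the left weight and $\mu'$ the right weight.

The antiautomorphism of $U$ given by $E_i\mapsto F_iK_i$, $F_i\mapsto K_i^{-1}E_i$, $K_i\mapsto K_i$ respects $\Delta$. It induces an algebra automorphism of $\A$, the \emph{transposition}, which conjugates $\sigma_{s,t}$ to $\sigma_{t^{-1},s^{-1}}$.

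\subsubsection{Anti-Yetter-Drinfeld modules}
An \emph{AYD module} \cite{hkrs,js} is a left module and right comodule $M$ over $\A$ such that the coaction sends $f\tr m$ to
\begin{equation}\label{ayd}
f_{(2)}\tr m_{(0)}\otimes f_{(3)}m_{(1)}S(f_{(1)}).
\end{equation}
It is \emph{stable} if $m_{(1)}\tr m_{(0)}=m$ for all $m$. We use two examples.

For $s\in T$, let $X_s$ be $\A$ with coaction $\Delta$ and action $f\tr m=f_{(2)}(s)f_{(3)}mS(f_{(1)})$, that is,
\begin{equation}\label{action}
(f\tr m)(u)=f(S(u_{(3)})\,s\,u_{(1)})\;m(u_{(2)}).
\end{equation}
It is the direct sum of the AYD modules $X_{s,\mu}$ of elements of left weight $\mu$. These are the \emph{principal series}, and $X_{s,0}$ is called \emph{spherical}. On $X_{s,\mu}$ we have $m_{(1)}\tr m_{(0)}=\mu(s)m$, so it is stable if $\mu(s)=1$.

Let $\Aad$ be $\A$ with the left regular action and the coaction $f\mapsto f_{(2)}\otimes f_{(3)}S(f_{(1)})$. This is a stable AYD module. The characters $\chi_\lambda$ of the $V_\lambda$ span a subalgebra $\R\subset\A$. It is a polynomial ring in the $\chi_{\omega_i}$, and restricts isomorphically to $\C[T]^W$. Characters are cocommutative, so $\R$ acts on $\Aad$ by AYD endomorphisms through right multiplication. The map $f\mapsto f\tr1$ induces a morphism
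$$
\pi_s:\K_s:=\Aad\otimes_\R\C_s\rightarrow X_{s,0}.
$$
Note that $\K_s$ depends only on the orbit $Ws$.

\subsubsection{The cyclic object of a stable module}\label{functor}
Fix $t\in T$. For an AYD module $M$, form the cotensor product $M\,\square_\A\,\A^{\otimes n+1}$ with respect to the diagonal left coaction on $\A^{\otimes n+1}$. By (\ref{ayd}), it is preserved by
$$
\tau(m\otimes a_0\otimes\cdots\otimes a_n):=
a_{n(1)}\tr m\otimes\sigma_{1,t}(a_{n(2)})\otimes a_0\otimes\cdots\otimes a_{n-1}.
$$
Let $d_i$, $i<n$, multiply $a_i$ and $a_{i+1}$, let $d_n=d_0\tau$, and let the degeneracies insert $1$. This is a paracyclic object, namely the Hopf-cyclic object of the comodule algebra $\A$ from \cite{hkrs} with the colinear automorphism $\sigma_{1,t}$ inserted. The operator $\tau^{n+1}$ is the tensor product of $m\mapsto m_{(1)}\tr m_{(0)}$ and $\sigma_{1,t}^{\otimes n+1}$. Hence for stable $M$, the part where the right weights of the $a_i$ add up to zero is a cyclic object. We denote it by $C^t(M)$.

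The map
$$
m\otimes a_0\otimes\cdots\otimes a_n\mapsto
\varepsilon(a_0)\,\sigma_{1,t}(a_1)\otimes\cdots\otimes\sigma_{1,t}(a_n)\otimes m
$$
identifies the cotensor product with the bar complex computing $\Tor^\A(\C_t,M)$. So $C^t$ is an exact functor, and its Hochschild homology is
\begin{equation}\label{tor}
H_n(C^t(M))\simeq\Tor_n^\A(\C_t,M)_0.
\end{equation}
The subscript refers to the grading in which $M$ is graded by its weights and elements of $\A$ of weight $(\mu,\mu')$ have degree $\mu'-\mu$.

For $M=X_s$, applying $\varepsilon$ to $m$ instead identifies the cotensor product with the paracyclic object $C_\bullet(\A,{}_\sigma\A)=\A^{\otimes\bullet+1}$ of \cite{kmt,hk2}, where $\sigma=\sigma_{s,t}$. This gives the formula $H_n(\A,{}_\sigma\A)\simeq\Tor_n^\A(\C_t,X_s)$ of \cite{ft}. It also shows that
\begin{equation}\label{component}
C^t(X_{s,\mu})=\text{the part of total weight $(\mu,0)$ in }C_\bullet(\A,{}_\sigma\A).
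\end{equation}

\subsection{Results}
The only Hochschild homology that we compute directly has one-dimensional coefficients. We use the quantum big cell, for which see \cite{dl,joseph}; compare \cite{ks} for $SL(n)$.

\begin{lemma}\label{bigcell}
Let $a,t\in T$.
\begin{enumerate}
\item $\Tor_n^\A(\C_t,M)=0$ for all $n>d$ and all $\A$-modules $M$.
\item $\Tor^\A_\bullet(\C_t,\C_a)=0$ unless $t=aK_\beta$ with $0\le\beta\le4\rho$.
\item If $t=aK_{4\rho}$, then $\dim\Tor^\A_{2N+j}(\C_t,\C_a)=\binom rj$ for all $j\in\mathbb Z$.
\end{enumerate}
\end{lemma}
\begin{pf}
Let $\N^\pm$ be the graded dual of $U^\pm$, graded by sums of positive roots. View $\phi\in\N^-$ and $\psi\in\N^+$ as functionals on $U$, and define $c_\mu\in U^*$ for $\mu\in P$, by
\begin{gather*}
\phi(yK_\beta x)=\phi(y)\varepsilon(x),\qquad
\psi(yK_\beta x)=\varepsilon(y)\psi(x),\\
c_\mu(yK_\beta x)=\varepsilon(y)q^{(\mu,\beta)}\varepsilon(x)\qquad(y\in U^-,\ x\in U^+).
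\end{gather*}
The formulas for $\Delta$ show that $\N^\pm$ are commuting subalgebras of $U^*$, and that $c_\mu f=q^{(\mu,\gamma)}fc_\mu$ for $f\in\N:=\N^-\otimes\N^+$ of total degree $\gamma$. For homogeneous $\phi$ and $\psi$, the product $\phi c_\mu\psi$ is a nonzero multiple of $yK_\beta x\mapsto\phi(y)q^{(\mu,\beta)}\psi(x)$. So these products span a crossed product $\A'=\N\rtimes P$ which contains $\A$.

For $\lambda\in P_+$, $c_\lambda$ is the matrix coefficient of a highest weight vector $v_\lambda\in V_\lambda$. If $\lambda$ is sufficiently dominant, $y\mapsto yv_\lambda$ is injective in the degrees that support a given $\phi$, so $\phi c_\lambda\in\A$. Likewise $c_\lambda\psi\in\A$. Thus every element of $\A'$ is moved into $\A$ by left or right multiplication with some $c_\lambda$, and $\A'$ is the two-sided Ore localisation of $\A$ at the $c_\lambda$. These act invertibly on $\C_t$ and $\C_a$. With $M'=\A'\otimes_\A M$ we obtain a spectral sequence
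$$
\Tor_i^{\C[P]}\bigl(\C_t,\Tor_j^{\N}(\C,M')\bigr)\Rightarrow
\Tor_{i+j}^{\A'}(\C_t,M')=\Tor^\A_{i+j}(\C_t,M).
$$

The Drinfeld pairing is nondegenerate \cite[8.30]{jantzen}, so $\N^\pm\simeq U^+$. By the Levendorski\u\i-Soibelman relations, $U^+$ has a filtration whose associated graded algebra is a quantum affine space with one generator for each positive root \cite{dp}. Lifting the Koszul resolution, we get a graded free resolution of the trivial $\N$-module with terms $\Lambda^j(\mathfrak n\oplus\mathfrak n)\otimes\N$, where $\mathfrak n$ is the sum of the positive root spaces. It has length $2N$, and $\C[P]$ has global dimension $r$. This proves (1).

The degrees $\beta$ occurring in $\Lambda^\bullet(\mathfrak n\oplus\mathfrak n)$ satisfy $0\le\beta\le4\rho$, and $4\rho$ occurs exactly once, for $j=2N$. On the degree $\beta$ part of $\Tor^\N(\C,\C_a)$, the group $P$ acts through $aK_\beta$. Finally, $\Tor^{\C[P]}_\bullet(\C_t,\C_b)$ is $\Lambda^\bullet\C^r$ if $b=t$ and zero otherwise. This proves (2) and (3).
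\end{pf}

\section{Principal series}\label{ps}
\subsection{Background}
Let $V$ be a finite-dimensional $\A$-comodule, viewed as a $U$-module. Its weight spaces are denoted $V_\mu$ in this section, and $V_\lambda$ is a simple module only when $\lambda$ is introduced as a highest weight. We regard $V^*$ as a right $U$-module.

\subsubsection{Trace functions}
Composition with $\varepsilon$ identifies $\Hom_U(V,X_{s,\mu})$ with $V_\mu^*$. For $\Aad$ we have
$$
H_V:=\Hom_U(V,\Aad)=\bigoplus_{\lambda\in P_+}\Hom_U(V\otimes V_\lambda,V_\lambda),
$$
where $\Phi$ on the right corresponds to $\Psi$ with $\Psi(v)(u)=\mathrm{Tr}_{V_\lambda}(\Phi(v\otimes\cdot)u)$. Define $\Psi[s]\in V_0^*$ by $\Psi[s](v)=\Psi(v)(s)$. Then $\Psi\mapsto\Psi[s]$ is the map induced by $\pi_s$ on multiplicity spaces. For $\Psi$ in the summand $\lambda$, the function $s\mapsto\Psi[s]$ is a combination of the characters $e^\mu$ of $T$ with $w_0\lambda\le\mu\le\lambda$. We use two standard facts.
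\begin{itemize}
\item[(F1)] For $\lambda=\sum l_i\omega_i$, the coefficient of $e^\lambda$ maps $\Hom_U(V\otimes V_\lambda,V_\lambda)$ isomorphically onto $\{\zeta\in V_0^*:\zeta E_i^{l_i+1}=0\text{ for all }i\}$. See \cite{prv,ev,bal}.
\item[(F2)] $V_0^*$ has a basis such that each subspace $\{\zeta:\zeta E_i^n=0\}$ is spanned by part of it. The dual canonical basis has this property \cite{kash}.
\end{itemize}

\subsubsection{Spin}
Let $U_i\subset U$ be generated by $E_i,F_i,K_i^{\pm1}$. We say that $\zeta\in V_0^*$ has \emph{$i$-spin} $l$ if it lies in a sum of simple $U_i$-modules of dimension $2l+1$. This decomposes $V_0^*$, and hence $X_{s,0}$ as a comodule. The kernels of $E_i^n$ and of $F_i^n$ on $V_0^*$ both equal the sum of the parts of $i$-spin less than $n$. This sum has codimension $\dim V_{n\alpha_i}$.

\subsection{Results}
Lemma~\ref{free} is the separation of variables theorem of Joseph and Letzter \cite{joseph}; the use of canonical bases to prove it is due to Baumann \cite{bau}. Proposition~\ref{prv} is a form of the quantum PRV determinant \cite{prv,jl}. Lemma~\ref{refl} and the vanishing (\ref{vanish}) belong to the theory of dynamical Weyl groups \cite{ev} and to Balagovi\'c's restriction theorem \cite{bal}. For real $q$, the principal series and its intertwiners are studied in \cite{arano,vy}.

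\subsubsection{Maps to nonspherical principal series}
\begin{lemma}\label{En}
If $\alpha_i(s)=q_i^{-2n}$ with $n\in\NN$, then $(\partial_i^nm)(u):=m(E_i^nu)$ defines a surjective morphism of stable AYD modules
$$
\partial_i^n:X_{s,0}\rightarrow X_{sK_i^n,-n\alpha_i}.
$$
\end{lemma}
\begin{pf}
On multiplicity spaces the map is $\zeta\mapsto\zeta E_i^n$, which is onto. The target is stable since $\alpha_i(sK_i^n)=1$. It remains to show $\A$-linearity.

Drop the index $i$, and put $p=q_i^{-2}$ and $z=\alpha_i(s)$. Let $U$ act from the right on $\hat U\otimes U/\sum_\beta(K_\beta-1)U$ by
$$
(x\otimes y)\cdot u=S(u_{(3)})xu_{(1)}\otimes yu_{(2)}.
$$
Then $(x\otimes y)\cdot E=xE\otimes y+xK\otimes yE-K^{-1}ExK\otimes yK$. For $e_{j,l}:=sK^jE^l\otimes E^j$ this gives
$$
e_{j,l}\cdot E=(1-z^{-1}p^{2j+l+1})\,e_{j,l+1}+p^l\,e_{j+1,l}.
$$
By induction, using the two Pascal rules for Gaussian binomials,
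$$
(s\otimes1)\cdot E^n=\sum_{j+l=n}\binom nl_{\!p}\;\prod_{h=j+1}^n(1-z^{-1}p^h)\;e_{j,l}.
$$
For $z=p^n$ only the term $sK^n\otimes E^n$ remains. By (\ref{action}),
$$
(f\tr m)(E^nu)=(f\otimes m)\bigl((sK^n\otimes E^n)\cdot u\bigr)=(f\tr\partial^nm)(u),
$$
where the last action is that of $X_{sK^n}$.
\end{pf}

Since $\partial_i^n1=0$, we have $\partial_i^n\pi_s=0$, that is,
\begin{equation}\label{vanish}
\Psi[s]E_i^n=0\quad\text{for all }\Psi\in H_V\quad\text{if }\alpha_i(s)=q_i^{-2n}.
\end{equation}

\subsubsection{The determinant}
For a root $\alpha$ put $m_\alpha:=\sum_{n\ge1}\dim V_{n\alpha}$, and let $\eta:=\frac12\sum_{\alpha>0}m_\alpha\alpha$. Since $m_\alpha$ is $W$-invariant, $\eta=\sum_im_{\alpha_i}\omega_i$ and $w_0\eta=-\eta$.

\begin{lemma}\label{free}
$H_V$ is a free $\R$-module of rank $\dim V_0$. For suitable bases $\Psi_j$ of $H_V$ and $\zeta_j$ of $V_0^*$, the function $D_V(s):=\det(\Psi_j[s])$ is $e^\eta$ plus a combination of the $e^\mu$ with $-\eta\le\mu<\eta$.
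\end{lemma}
\begin{pf}
Choose the $\zeta_j$ as in (F2). Put $\lambda_j=\sum_il_{ij}\omega_i$, where $l_{ij}$ is the largest $n$ with $\zeta_jE_i^n\ne0$. The space in (F1) has as a basis the $\zeta_j$ with $\lambda-\lambda_j\in P_+$. Let $\Psi_j$ be the element of the summand $\lambda_j$ whose $e^{\lambda_j}$-coefficient is $\zeta_j$.

For $\mu\in P_+$, the product $\Psi_j\chi_\mu$ lies in the summands $\lambda\le\lambda_j+\mu$, and its $e^{\lambda_j+\mu}$-coefficient is $\zeta_j$. By triangularity these products form a $\C$-basis of $H_V$. So the $\Psi_j$ form an $\R$-basis. Finally,
$$
\sum_jl_{ij}=\sum_{n\ge1}\#\{j:\zeta_jE_i^n\neq0\}=m_{\alpha_i}.
$$
Thus $\sum_j\lambda_j=\eta$, which gives the form of $D_V$.
\end{pf}

For $z\notin q_i^{-2\NN}$, let $J_i(z)$ act on the part of $i$-spin $l$ by the scalar
\begin{equation}\label{J}
\prod_{n=1}^l\frac{1-q_i^{-2n}z}{z-q_i^{-2n}}.
\end{equation}

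\begin{lemma}\label{refl}
If $\alpha_i(s)\notin q_i^{-2\NN}$, then $\Psi[w_is]=J_i(\alpha_i(s))\Psi[s]$ for all $\Psi\in H_V$.
\end{lemma}
\begin{pf}
First let $G=SL(2)$, let $V$ be simple of dimension $2l+1$, and put $y=\omega_1(s)$. By Lemma~\ref{free} and (\ref{vanish}), $D_V=y^{-l}\prod_{n=1}^l(y^2-q^{-2n})$. Every $\Psi[s]$ is $D_V$ times a function invariant under $y\mapsto y^{-1}$, and $D_V(y^{-1})/D_V(y)$ is (\ref{J}) with $z=y^2$.

In general write $s=s'\alpha_i^\vee(y)$ with $\alpha_i(s')=1$, so that $w_is=s'\alpha_i^\vee(y^{-1})$. As $s'$ commutes with $U_i$, the map $\Phi\circ(1\otimes s')$ is $U_i$-linear. Hence $y\mapsto\Psi[s'\alpha_i^\vee(y)]$ is a sum of trace functions for $U_i$, and the first case applies to each simple $U_i$-summand of $V$.
\end{pf}

\begin{prop}\label{prv}
If $k(s)=0$, then $\pi_s:\K_s\rightarrow X_{s,0}$ is an isomorphism.
\end{prop}
\begin{pf}
We must show $D_V(s)\ne0$ for all $V$. We claim that for $\alpha>0$ and $n\in\NN$, the matrix $(\Psi_j[s])$ has corank at least $\dim V_{n\alpha}$ on the hypersurface $\alpha(s)=q_\alpha^{-2n}$.

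For simple $\alpha$ this is (\ref{vanish}). Otherwise choose $i$ such that $w_i\alpha$ is positive of smaller height. The character $\alpha_i$ is nonconstant on each component of the hypersurface. So $J_i(\alpha_i(s))$ is defined and invertible for $s$ in a dense subset of it. There Lemma~\ref{refl} and induction on the height give the claim, which is a closed condition.

The functions $1-q_\alpha^{-2n}e^{-\alpha}$ are squarefree and pairwise coprime. Therefore $D_V$ is divisible in $\C[T]$ by
$$
e^\eta\prod_{\alpha>0}\prod_{n\ge1}(1-q_\alpha^{-2n}e^{-\alpha})^{\dim V_{n\alpha}}.
$$
Grade $\C[T]$ by height. The highest term of this product is $e^\eta$, and the lowest is a nonzero multiple of $e^{-\eta}$. By Lemma~\ref{free}, the product equals $D_V$. It does not vanish when $k(s)=0$.
\end{pf}

\subsubsection{Intertwiners}
\begin{lemma}\label{inter}
If $\alpha_i(s)\notin q_i^{-2\NN}$, then $J:=J_i(\alpha_i(s))$ is a morphism of AYD modules $X_{s,0}\rightarrow X_{w_is,0}$, and $J\pi_s=\pi_{w_is}$.
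\end{lemma}
\begin{pf}
$J$ is colinear by construction, and $J\pi_s=\pi_{w_is}$ by Lemma~\ref{refl}. So $J$ is $\A$-linear whenever $\pi_s$ is onto. By Proposition~\ref{prv} this holds on the Zariski dense set $k(s)=0$. For fixed $f$ and $m$, the difference $J(f\tr m)-f\tr Jm$ is a rational function of $s$ with values in a finite-dimensional space. Hence it vanishes identically.
\end{pf}

\subsubsection{A finite-dimensional submodule}
Suppose that $k(s)=N$. Equivalently, $\alpha_i(s)=q_i^{-2n_i}$ with $n_i\in\NN$ for all $i$. By Lemma~\ref{En},
$$
L_s:=\bigcap_i\ker\partial_i^{n_i}\subset X_{s,0}
$$
is a stable AYD submodule. It contains $1$, and hence the image of $\pi_s$.

\begin{lemma}\label{L}
We have $\dim\Tor^\A_{2N+j}(\C_{w_0s},L_s)\le\binom rj$ for all $j\in\mathbb Z$. If all $n_i$ equal $1$, then $L_s=\C1\simeq\C_s$.
\end{lemma}
\begin{pf}
Put $\lambda=\sum(n_i-1)\omega_i$. The elements of $L_s$ vanish on the right ideal of $U$ generated by the $K_\beta-1$, $E_i^{n_i}$ and $F_i^{n_i}$. Filter the image of $U$ in $L_s^*$ by the length of words in the $E_i$ and $F_i$. Modulo shorter words, the $E_i$ commute with the $F_j$. So the associated graded space is a quotient of
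$$
\Bigl(U^-\big/\sum_iF_i^{n_i}U^-\Bigr)\otimes\Bigl(U^+\big/\sum_iE_i^{n_i}U^+\Bigr).
$$
In each factor, the part of degree $\beta$ has the dimension of the weight space of weight $\lambda-\beta$ in $V_\lambda$. In particular, $L_s$ is finite-dimensional and $U$ maps onto $L_s^*$.

Let $u$ be a word of degree $\beta$ in the $F_i$ and degree $\gamma$ in the $E_i$. Its double coproduct is $K_\gamma\otimes u\otimes K_\beta^{-1}$ plus terms whose middle factor is a shorter word times an element of $U^0$. By (\ref{action}), the transpose of $f\in\A$ multiplies $u$ by $f(sK_{\beta+\gamma})$ modulo shorter words. Thus the composition factors of the $\A$-module $L_s$ are of the form $\C_{sK_\delta}$ with $\delta\le2(\lambda-w_0\lambda)$, and the extreme one occurs at most once. For $\lambda=0$ this gives the second claim.

For $\mu\in P$ we have $(w_0\mu-\mu)(s)=q^{-2(\lambda+\rho,\,w_0\mu-\mu)}$. Hence
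$$
w_0s=sK_{2(\lambda-w_0\lambda)}K_{4\rho}.
$$
By Lemma~\ref{bigcell}(2), only the extreme composition factor contributes to $\Tor$. Lemma~\ref{bigcell}(3) now gives the bound.
\end{pf}

\section{Cyclic homology}
\subsection{Background}\label{mixed}
See \cite{loday} for mixed complexes, and \cite[Section~4.1]{hk2} for paracyclic objects.

\subsubsection{The filtration of periodic homology}
Let $(C,\bb,\BB)$ be the normalised mixed complex of a cyclic object, and let $u$ be a variable of degree $-2$. The homologies of $C[[u]]$ and $C((u))$ with differential $\bb+u\BB$ are $HN_\bullet$ and $HP_\bullet$. Both take short exact sequences to long exact sequences, and both are invariant under maps that are quasi-isomorphisms for $\bb$.

Multiplication by $u$ identifies $HP_n$ with $HP_\even$ or $HP_\odd$. Let $\F^n$ be the image of $HN_n$ in that space. Then $\F^{n+2}\subset\F^n$, and $\F^n$ is the whole space for $n\le1$. The quotient $\F^n/\F^{n+2}$ is a subquotient of $H_n(C,\bb)$.

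Suppose that $H_n(C,\bb)=0$ for $n>d$, which holds for our complexes by Lemma~\ref{bigcell}(1). Then $HN_n=0$ for $n>d$ and $HN_d=H_d(C,\bb)$. The exact sequence
$$
HN_{n+2}\rightarrow HP_{n+2}\rightarrow HC_n\rightarrow HN_{n+1}
$$
gives $HC_n\simeq HP_n$ for $n\ge d$. Under this isomorphism,
\begin{equation}\label{top}
\F^d=\mathrm{im}\,\bigl(H_d(C,\bb)\rightarrow HC_d\bigr),
\end{equation}
and $\F^n/\F^{n+2}$ is the term $E^\infty_{p,p+n}$ of Connes' spectral sequence for large $p$.

With $t$ fixed, we write $HP(M)$, $HN(M)$ and $\F^n(M)$ for these invariants of $C^t(M)$.

\subsubsection{The twisted complex}
On the normalised complex of $C_\bullet(\A,{}_\sigma\A)$ we have $\bb^2=\BB^2=0$ and $\bb\BB+\BB\bb=1-\TT$, where $\TT=\sigma\otimes\cdots\otimes\sigma$. Twisted cyclic homology is that of the cyclic object $C^\sigma(\A):=C_\bullet(\A,{}_\sigma\A)/\mathrm{im}(1-\TT)$. For $\sigma=\sigma_{s,t}$ this is the sum of the parts of total weight $(\mu,\mu')$ with $\mu(s)=\mu'(t)$. The other parts are $\bb$-acyclic.

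\subsection{Results}
\subsubsection{Nonzero weights}
The first step is a twisted version of Goodwillie's theorem on derivations \cite{good}.

\begin{lemma}\label{contract}
On any sum of parts of $C^\sigma(\A)$ of nonzero weight, $u$ annihilates $HN$, and $HP=0$.
\end{lemma}
\begin{pf}
Choose an injective additive map $\ell:P\times P\rightarrow\C$. Let $D$ be the derivation of $\A$ that acts in weight $(\mu,\mu')$ by $\ell(\mu,\mu')$. Over $\C[\epsilon]/(\epsilon^2)$, the automorphism $\sigma\circ(1+\epsilon D)$ defines a paracyclic object with operators $\bb+\epsilon\bb_1$ and $\BB+\epsilon\BB_1$. On the parts in question, its operator $\TT$ is $1+\epsilon\ell$. The coefficient of $\epsilon$ in the three identities above gives
$$
(\bb+u\BB)(\bb_1+u\BB_1)+(\bb_1+u\BB_1)(\bb+u\BB)=-u\ell.
$$
Since $\ell$ is invertible on these parts, $u$ is null-homotopic.
\end{pf}

By (\ref{component}) it follows that
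\begin{equation}\label{reduce}
HP^\sigma(\A)=HP(X_{s,0}),\qquad h_n=\dim\F^n(X_{s,0})/\F^{n+2}(X_{s,0}).
\end{equation}
It also follows that $u\cdot HN(X_{s',\mu})=0$ whenever $\mu\ne0$ and $\mu(s')=1$.

\subsubsection{The Koszul complex}
\begin{lemma}\label{koszul}
The mixed complex $C^t(\K_s)$ is quasi-isomorphic to $\Tor^\R_\bullet(\C_t,\C_s)$ with $\bb=\BB=0$. This is $\Lambda^\bullet\C^r$ if $s\in Wt$, and zero otherwise.
\end{lemma}
\begin{pf}
By Lemma~\ref{free}, $\Aad$ is free over $\R$. So its Koszul complex for the elements $\chi_{\omega_i}-\chi_{\omega_i}(s)$ resolves $\K_s$ by stable AYD modules. As an $\A$-module, $\Aad$ is free of rank one. By (\ref{tor}), projection to $H_0$ is therefore a quasi-isomorphism of mixed complexes $C^t(\Aad)\rightarrow\C$. It is $\R$-linear if $\chi\in\R$ acts on $\C$ by $\chi(t)$. Hence $C^t(\K_s)$ is quasi-isomorphic to the Koszul complex of $\C$ for the scalars $\chi_{\omega_i}(t)-\chi_{\omega_i}(s)$. These all vanish exactly when $s\in Wt$.
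\end{pf}

\subsubsection{Crossing a wall}
Let $\alpha_i(s)\notin q_i^{-2\NN}$ and $s'=w_is$. Since $w_i$ permutes the positive roots other than $\alpha_i$, the number $e:=k(s')-k(s)$ is $1$ if $\alpha_i(s)\in q_i^{2\NN}$ and $0$ otherwise.

\begin{lemma}\label{wall}
The intertwiner $J:X_{s,0}\rightarrow X_{s',0}$ induces an isomorphism on $HP$, under which
$$
\F^n(X_{s,0})\subset\F^n(X_{s',0})\subset\F^{n-2e}(X_{s,0}).
$$
\end{lemma}
\begin{pf}
If $e=0$, then $J$ is bijective by (\ref{J}). So let $\alpha_i(s)=q_i^{2m}$ with $m\in\NN$.

Let $\mathcal O$ be the localisation of $\C[y]$ at $y=1$, and put $\tilde s=s\,\alpha_i^\vee(y)$. Formula (\ref{action}) for $\tilde s$ and $w_i\tilde s$ defines stable AYD modules $Y$ and $Y'$. They are free over $\mathcal O$, and reduce modulo $y-1$ to $X_{s,0}$ and $X_{s',0}$. By Lemma~\ref{inter}, $J_i(q_i^{2m}y^2)$ is a morphism $Y\rightarrow Y'$ that reduces to $J$.

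By (\ref{J}), this morphism acts in $i$-spin $l$ by a unit if $l<m$, and by a unit times $y-1$ if $l\ge m$. So it is injective. Its cokernel is killed by $y-1$ and equals
$$
M:=X_{s',0}/\ker\partial_i^m\simeq X_{s'K_i^m,-m\alpha_i},
$$
where the isomorphism is Lemma~\ref{En}.

Now $X_{s,0}$ and $X_{s',0}$ are resolved by the cones of $y-1$ on $Y$ and $Y'$. Hence the cone of $J$ is quasi-isomorphic to the cone of $y-1$ on $M$, which is $M\oplus M[1]$. These quasi-isomorphisms are maps of complexes of stable AYD modules, and $C^t$ is exact. By Lemma~\ref{contract}, $u$ annihilates $HN$ of the cone of $C^t(J)$, and its $HP$ vanishes.

The long exact sequences now show that $J$ is bijective on $HP$, and that $u\cdot HN_n(X_{s',0})\subset J(HN_{n-2}(X_{s,0}))$. This is the second inclusion. The first holds for any morphism.
\end{pf}

\begin{prop}\label{compare}
For all $s,t\in T$, the map $\pi_s$ induces an isomorphism $HP(\K_s)\simeq HP(X_{s,0})$, under which
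$$
\F^n(\K_s)\subset\F^n(X_{s,0})\subset\F^{n-2k(s)}(\K_s).
$$
\end{prop}
\begin{pf}
As $q$ has infinite order and $\mathbb Q$ is divisible, there is a homomorphism $v:\C^\times\rightarrow\mathbb Q$ with $v(q)=1$. We use induction on the number of positive roots $\alpha$ with $v(\alpha(s))<0$.

If there are none, then $k(s)=0$ and Proposition~\ref{prv} applies. Otherwise some simple root $\alpha_i$ is among them. Then $w_is$ has one such root fewer, and $\alpha_i(w_is)\notin q_i^{-2\NN}$. By Lemma~\ref{inter}, $\pi_s$ is the composite of $\pi_{w_is}$ and $J:X_{w_is,0}\rightarrow X_{s,0}$. Apply Lemma~\ref{wall} to $J$.
\end{pf}

Together with (\ref{reduce}) and Lemma~\ref{koszul}, this proves (\ref{hodgkin}). With Section~\ref{mixed}, it proves the last sentence of Theorem~\ref{main1}.

\subsubsection{The degrees of the periodic classes}
Suppose that $k(t^{-1})=N$, so that $\alpha_i(t)\in q_i^{2\NN}$ for all $i$. Then $k(wt)$ is the length $\ell(w)$ of $w\in W$. In particular, $L:=L_{w_0t}$ is defined.

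\begin{prop}\label{exact}
For all $w\in W$ and all $n$ we have
$$
\F^{n+2\ell(w)}(X_{wt,0})=\F^n(\K_t).
$$
Moreover, $H_d(C^t(L))$ is one-dimensional and maps isomorphically onto $\F^d(X_{w_0t,0})$.
\end{prop}
\begin{pf}
The map $\pi_{w_0t}$ factors through $L$. By Proposition~\ref{compare} and Lemma~\ref{koszul}, $HP(L)$ therefore maps onto $HP(X_{w_0t,0})$, whose even and odd parts together have dimension $2^r$. On the other hand, (\ref{tor}) and Lemma~\ref{L} give
$$
\dim\F^{2N+j}(L)/\F^{2N+j+2}(L)\le\dim H_{2N+j}(C^t(L))\le\binom rj
$$
for all $j\in\mathbb Z$. The bounds add up to $2^r$. So they are all attained, and $HP(L)\rightarrow HP(X_{w_0t,0})$ is bijective. By Lemma~\ref{koszul}, $\dim\F^{n+2N}(L)=\dim\F^n(\K_t)$.

Choose a reduced expression of $w_0$ whose last $\ell(w)$ letters form $w$. Applying its letters to $t$ from right to left gives a chain of $N$ steps from $t$ through $wt$ to $w_0t$. Each step raises $k$ by one. By Proposition~\ref{prv} and Lemma~\ref{wall},
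$$
\F^{n+2N}(L)\subset\F^{n+2N}(X_{w_0t,0})\subset\F^{n+2\ell(w)}(X_{wt,0})\subset\F^n(\K_t).
$$
The outer terms have the same dimension, so all four are equal. The case $n=r$ gives the last statement.
\end{pf}

We can now prove Theorem~\ref{main2}. By Lemma~\ref{koszul} and Proposition~\ref{compare}, $h_\sigma$ has degree at most $2k(s)+r$, and it equals $(1+x)^r$ if $k(s)=0$. By Proposition~\ref{exact}, it equals $x^{2k(s)}(1+x)^r$ if $k(t^{-1})=N$. The transposition replaces $(s,t)$ by $(t^{-1},s^{-1})$ without changing $h_\sigma$. It exchanges $k(s)$ and $k(t^{-1})$, so it gives the remaining assertions.

\subsubsection{Groups that are not simply connected}\label{isogeny}
Keep $G$ simply connected, and let $\Gamma$ be a central subgroup. We prove the first assertion of Theorem~\ref{main1} for $G/\Gamma$, including the case $\Gamma=1$. Let $\sigma$ be the restriction of $\sigma_{s,t}$ to $\A^\Gamma=\C_q[G/\Gamma]$.

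The algebra $\A$ is graded by the characters of $\Gamma$, with $\A^\Gamma$ in degree zero. The identities $\sum_jS(c_{ij})c_{jl}=\delta_{il}$ for matrix coefficients show that this grading is strong. So each homogeneous part $\A_\gamma$ is an invertible $\A^\Gamma$-bimodule, and $\A$ is flat over $\A^\Gamma$. The module $\C_t\otimes_{\A^\Gamma}\A_\gamma$ is simple and maps onto $\C_t$, so it is one-dimensional. Hence $\C_t\otimes_{\A^\Gamma}\A\simeq\bigoplus_{z\in\Gamma}\C_{tz}$.

Section~\ref{functor} and Lemma~\ref{contract} apply equally to the Hopf algebra $\A^\Gamma$, which contains $X_{s,0}$. The inclusion $\A^\Gamma\subset\A$ maps the weight zero part of $C^\sigma(\A^\Gamma)$ to $\bigoplus_{z\in\Gamma}C^{tz}(X_{s,0})$. On Hochschild homology this is the degree zero part of the base change isomorphism
$$
\Tor^{\A^\Gamma}(\C_t,X_{s,0})\simeq\bigoplus_{z\in\Gamma}\Tor^\A(\C_{tz},X_{s,0}).
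$$
So $HP^\sigma_\even(\A^\Gamma)$ and $HP^\sigma_\odd(\A^\Gamma)$ both have dimension $2^{r-1}$ times the number of $z\in\Gamma$ with $s\in W(tz)$.

The fixed point set of $\sigma$ in $G/\Gamma$ is the disjoint union over $z\in\Gamma$ of the varieties $\{g\in G:sg=gtz\}/\Gamma$. Such a variety is nonempty exactly when $s\in W(tz)$, and it is then isomorphic to $Z_G(s)/\Gamma$. This group is connected reductive of rank $r$ by Steinberg's theorem \cite{st}, so its cohomology is an exterior algebra on $r$ odd generators. Theorem~\ref{main1} follows.

\section{Cyclic cohomology}
\subsection{Background}
\subsubsection{Cyclic cocycles}
A Hochschild $n$-cocycle $\xi:\A^{\otimes n+1}\rightarrow\C$ of $C_\bullet(\A,{}_\sigma\A)$ is twisted cyclic if
$$
\xi(a_0,\ldots,a_n)=(-1)^n\xi(\sigma(a_n),a_0,\ldots,a_{n-1}).
$$
Every linear functional on $HC^\sigma_n(\A)$ is represented by such a cocycle. Passing to its Hochschild class is the transpose of $H_n(\A,{}_\sigma\A)\rightarrow HC^\sigma_n(\A)$; see \cite[Section~5.1]{hk2}. By (\ref{top}), the Hochschild classes of twisted cyclic $d$-cocycles therefore form a space of dimension $\dim\F^d=h_d$.

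\subsubsection{The fundamental class}\label{fund}
Let $s^{-1}=t=K_{2\rho}$. Then $\alpha_i(s)=q_i^{-2}$ and $t=w_0s$, and $L_s=\C1\simeq\C_s$ by Lemma~\ref{L}. By Lemma~\ref{bigcell}(3), $\Tor^\A_d(\C_t,L_s)$ is one-dimensional. We let $\dA$ be the image of a generator in
$$
\Tor_d^\A(\C_t,X_s)\simeq H_d(\A,{}_\nu\A).
$$

This agrees up to a scalar with the class defined by Poincar\'e duality whenever $\A$ is Artin-Schelter regular, for example for transcendental $q$ \cite{gz,bz}. Indeed, Lemma~\ref{bigcell}(3) and \cite[Lemma~3.3]{bz} then identify the homological integral of $\A$ with $\C_{K_{4\rho}}$, as conjectured in \cite[6.6]{bz}. Duality becomes an isomorphism $\Tor_d^\A(\C_t,M)\simeq\Hom_\A(\C_s,M)$, natural in $M$, which takes $\dA$ to a multiple of $1\in X_s$. The proof below does not use this comparison.

\subsection{Results}
We prove Theorem~\ref{main3}. Suppose that a $\sigma_{s,t}$-twisted volume cocycle exists, so that $h_d\ne0$. Theorem~\ref{main1} gives $s\in Wt$. Since $d=2N+r$, the degree bound in Theorem~\ref{main2} gives $k(s)=k(t^{-1})=N$. Writing $s=wt$, we get $\ell(w)=k(s)=N$. Hence $t=w_0s$, and $\alpha_i(s)\in q_i^{-2\NN}$ for all $i$.

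Conversely, these conditions imply $k(s)=k(t^{-1})=N$. By Theorem~\ref{main2}, $h_\sigma(x)=x^{2N}(1+x)^r$, so $h_d=1$. Thus a volume cocycle exists, and its Hochschild class is unique up to a scalar.

Finally, let $\sigma=\nu$. By the last statement of Proposition~\ref{exact} and by (\ref{top}), the image of $\dA$ in $HC^\nu_d(\A)$ is nonzero. Choose a functional on $HC_d^\nu(\A)$ that takes the value $1$ on it. Any twisted cyclic cocycle $\xi$ representing this functional satisfies $\xi(\dA)=1$.

\begin{thebibliography}{99}
\bibitem{arano} Y.~Arano, \emph{Unitary spherical representations of Drinfeld doubles}, J. Reine Angew. Math. 742 (2018).
\bibitem{bal} M.~Balagovi\'c, \emph{Chevalley restriction theorem for vector-valued functions on quantum groups}, Represent. Theory 15 (2011).
\bibitem{bau} P.~Baumann, \emph{Another proof of Joseph and Letzter's separation of variables theorem for quantum groups}, Transform. Groups 5 (2000).
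\bibitem{bz} K.~A.~Brown, J.~J.~Zhang, \emph{Dualising complexes and twisted Hochschild (co)homology for Noetherian Hopf algebras}, J. Algebra 320 (2008).
\bibitem{dl} C.~De Concini, V.~Lyubashenko, \emph{Quantum function algebra at roots of 1}, Adv. Math. 108 (1994).
\bibitem{dp} C.~De Concini, C.~Procesi, \emph{Quantum groups}, in Lecture Notes in Math. 1565, Springer, 1993.
\bibitem{ev} P.~Etingof, A.~Varchenko, \emph{Dynamical Weyl groups and applications}, Adv. Math. 167 (2002).
\bibitem{ft} P.~Feng, B.~Tsygan, \emph{Hochschild and cyclic homology of quantum groups}, Comm. Math. Phys. 140 (1991).
\bibitem{gz} K.~R.~Goodearl, J.~J.~Zhang, \emph{Homological properties of quantized coordinate rings of semisimple groups}, Proc. London Math. Soc. 94 (2007).
\bibitem{good} T.~Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology 24 (1985).
\bibitem{hk1} T.~Hadfield, U.~Kr\"ahmer, \emph{Twisted homology of quantum $SL(2)$}, K-Theory 34 (2005).
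\bibitem{hk2} T.~Hadfield, U.~Kr\"ahmer, \emph{Twisted homology of quantum $SL(2)$ -- Part II}, arXiv:0711.4102.
\bibitem{hk3} T.~Hadfield, U.~Kr\"ahmer, \emph{On the Hochschild homology of quantum $SL(N)$}, C. R. Math. Acad. Sci. Paris 343 (2006).
\bibitem{hkrs} P.~M.~Hajac, M.~Khalkhali, B.~Rangipour, Y.~Sommerh\"auser, \emph{Hopf-cyclic homology and cohomology with coefficients}, C. R. Math. Acad. Sci. Paris 338 (2004).
\bibitem{hod} L.~Hodgkin, \emph{The equivariant K\"unneth theorem in K-theory}, in Lecture Notes in Math. 496, Springer, 1975.
\bibitem{jantzen} J.~C.~Jantzen, \emph{Lectures on quantum groups}, Amer. Math. Soc., 1996.
\bibitem{js} P.~Jara, D.~\c Stefan, \emph{Hopf-cyclic homology and relative cyclic homology of Hopf-Galois extensions}, Proc. London Math. Soc. 93 (2006).
\bibitem{joseph} A.~Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.
\bibitem{jl} A.~Joseph, G.~Letzter, \emph{Verma module annihilators for quantized enveloping algebras}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995).
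\bibitem{kash} M.~Kashiwara, \emph{Global crystal bases of quantum groups}, Duke Math. J. 69 (1993).
\bibitem{ks} A.~Kaygun, S.~S\"utl\"u, \emph{Homology of quantum linear groups}, arXiv:1910.09747.
\bibitem{kmt} J.~Kustermans, G.~J.~Murphy, L.~Tuset, \emph{Differential calculi over quantum groups and twisted cyclic cocycles}, J. Geom. Phys. 44 (2003).
\bibitem{loday} J.-L.~Loday, \emph{Cyclic homology}, 2nd ed., Springer, 1998.
\bibitem{ma} M.~Matassa, \emph{Twisted Hochschild homology of quantum flag manifolds: 2-cycles from invariant projections}, arXiv:1703.00725.
\bibitem{prv} K.~R.~Parthasarathy, R.~Ranga Rao, V.~S.~Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. 85 (1967).
\bibitem{st} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).
\bibitem{vy} C.~Voigt, R.~Yuncken, \emph{Complex semisimple quantum groups and representation theory}, Lecture Notes in Math. 2264, Springer, 2020.
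\end{thebibliography}

\end{document}
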